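\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\spec}{\operatorname{sp}}

\begin{document}

\title[An explicit counterexample on the tetrablock]{An Explicit Parrott Counterexample to Rational Dilation on the Tetrablock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write down three commuting $4\times4$ matrices for which the closed tetrablock is a spectral set but not a complete spectral set. This gives a short proof of the theorem of Mandal and Ray that rational dilation fails on the tetrablock. The verification uses only the Schwarz--Pick lemma and the Cauchy--Schwarz inequality. Deleting a zero row and column gives a $3\times3$ counterexample.
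\end{abstract}

\maketitle

Von Neumann's inequality \cite{vn} bounds a polynomial in a Hilbert space contraction by its supremum over the unit disc. Spectral sets extend this idea to other sets and to several operators. Our terminology is that of Arveson \cite{wa}.

Let $\bT=(T_1,\dots,T_m)$ be a commuting tuple of operators on a Hilbert space. A point $w\in\C^m$ lies in the joint spectrum $\spec(\bT)$ if $p(w)\in\sigma(p(\bT))$ for all polynomials $p$. Given a compact set $\Omega\supseteq\spec(\bT)$, write $\Rat(\Omega)$ for the algebra of quotients $f=p/q$ of polynomials with $q$ zero-free on $\Omega$, and put $f(\bT)=p(\bT)q(\bT)^{-1}$. Consider the inequality
\begin{equation}\label{eq:spectral}
  \bigl\|(f_{ij}(\bT))_{i,j=1}^k\bigr\|
  \leq\sup_{x\in\Omega}\bigl\|(f_{ij}(x))_{i,j=1}^k\bigr\|,
  \qquad f_{ij}\in\Rat(\Omega).
\end{equation}
One calls $\Omega$ a \emph{spectral set} for $\bT$ if \eqref{eq:spectral} holds for $k=1$, and a \emph{complete spectral set} if it holds for all $k$.

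A \emph{rational dilation} of $\bT$ consists of a commuting normal tuple $\bN$, with spectrum in the Shilov boundary of $\Omega$, and an isometry $V$ such that $f(\bT)=V^*f(\bN)V$ for all $f\in\Rat(\Omega)$. By the spectral theorem, the existence of such a dilation implies \eqref{eq:spectral} for all $k$. Arveson \cite{wa} proved the converse, which we shall not need. Rational dilation is said to \emph{hold} on $\Omega$ if every tuple with $\Omega$ as a spectral set has such a dilation. It holds on the disc \cite{bn}, the bidisc \cite{ta}, the annulus \cite{ja} and the symmetrized bidisc \cite{ay}. It fails on the tridisc \cite{sp} and on certain triply connected planar domains \cite{ahr,dm}.

The tetrablock of Abouhajar, White and Young \cite{AWY} is the domain
\begin{equation}\label{eq:tetrablock}
  \E=\{x\in\C^3:\ 1-x_1z-x_2w+x_3zw\neq0\ \text{ whenever }|z|,|w|\leq1\}.
\end{equation}
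Its operator theory goes back to Bhattacharyya \cite{tb}. Pal \cite{pal} proposed a counterexample to rational dilation on $\overline\E$, but Ball and Sau \cite{bs} showed that the condition it violates is not necessary for a dilation. The problem was settled by Mandal and Ray \cite[Theorem~0.1]{MR}. Using extreme points, the distinguished boundary and Redheffer products, they identify Paulsen's cotangent operator space of $\overline\E$ at the origin with $\operatorname{MIN}(\ell_1^2\oplus_\infty\C)$. They then invoke the theorem that $\operatorname{MIN}(Y)\neq\operatorname{MAX}(Y)$ when $\dim Y\geq3$; see \cite{Paulsen,Pisier}. Their argument specifies neither the matrices nor their size. The result has since been transferred to other domains in \cite{GMPP,PT}. Pal and Tomar \cite{PT} also obtain explicit examples on the hexablock and the pentablock from a known one on the Euclidean ball. We know of no earlier explicit example on the tetrablock.

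We prove the theorem of Mandal and Ray in the following concrete form.

\begin{thm}\label{thm:main}
Let
\[
  A_1=A_3=\frac12\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
  A_2=\frac{\sqrt3}{2}\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
  T_j=\begin{pmatrix}0&A_j\\0&0\end{pmatrix}\quad(j=1,2,3).
\]
Then $\bT=(T_1,T_2,T_3)$ is a commuting tuple for which $\overline\E$ is a spectral set but not a complete spectral set. In particular, rational dilation fails on the tetrablock.
\end{thm}

Tuples of this shape were introduced by Parrott \cite{sp}, and testing them by means of first derivatives is the method of Misra \cite{Misra} and Paulsen \cite{Paulsen}. The proof has three steps.
\begin{itemize}
\item[(i)] We bound the gradient at $0$ of a scalar function by restricting it to two analytic discs. The discs are those used in the easy half of \cite[Proposition~2.1]{MR}.
\item[(ii)] We check from \eqref{eq:tetrablock} that the single matrix polynomial
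\begin{equation}\label{eq:F}
  F(x)=\begin{pmatrix}x_1&x_3-x_1x_2\\0&x_2\end{pmatrix}
\end{equation}
is contractive on $\overline\E$. It is a limiting case of the interpolating functions in \cite[Theorem~2.6]{MR}, but its triangular form allows a direct estimate.
\item[(iii)] We verify that the bounds in (i) give $\|f(\bT)\|\leq1$ for all scalar $f$ bounded by $1$, whereas $\|F(\bT)\|>1$.
\end{itemize}
The new point is the choice of $A_1,A_2,A_3$, for which $F$ alone detects the failure. It replaces both the computation of the cotangent operator space and the comparison of $\operatorname{MIN}$ with $\operatorname{MAX}$. No result of \cite{MR} is assumed.

Section~\ref{sec:prelim} records two classical inequalities. Steps (i) and (ii) are in Section~\ref{sec:estimates}, and step (iii) is in Section~\ref{sec:parrott}.

\section{Preliminaries and notation}\label{sec:prelim}

We write $\D$ for the open unit disc, $\T$ for the unit circle and $M_n$ for the $n\times n$ complex matrices. Vectors carry the Euclidean norm and matrices the operator norm. The standard basis vectors are $e_1,e_2,\dots$.

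The Schwarz--Pick lemma states that every holomorphic $g:\D\to\overline\D$ satisfies
\begin{equation}\label{eq:SP}
  |g'(0)|\leq1-|g(0)|^2.
\end{equation}
We also need the following standard test for triangular matrices.

\begin{lem}\label{lem:triangular}
Let $a,b\in\overline\D$ and $C\in M_n$ satisfy $\|C\|^2\leq(1-|a|^2)(1-|b|^2)$. Then
\[
  \left\|\begin{pmatrix}aI&C\\0&bI\end{pmatrix}\right\|\leq1.
\]
\end{lem}

\begin{proof}
For $\xi,\eta\in\C^n$, the Cauchy--Schwarz inequality in $\mathbb R^2$ gives
\[
  \|a\xi+C\eta\|^2
  \leq\Bigl(|a|\,\|\xi\|+\sqrt{1-|a|^2}\,\sqrt{1-|b|^2}\,\|\eta\|\Bigr)^2
  \leq\|\xi\|^2+(1-|b|^2)\|\eta\|^2.
\]
Now add $\|b\eta\|^2$ to both sides.
\end{proof}

\section{Two computations on the tetrablock}\label{sec:estimates}

\subsection{Derivatives of scalar functions}

\begin{prop}\label{prop:scalar}
Let $f:\E\to\overline\D$ be holomorphic, and put $c_j=\partial_jf(0)$. Then
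\[
  |c_1|+|c_2|\leq1-|f(0)|^2,\qquad |c_3|\leq1-|f(0)|^2.
\]
\end{prop}

\begin{proof}
Choose $u,v\in\T$ with $uc_1=|c_1|$ and $vc_2=|c_2|$. For $\lambda\in\D$, the points $(u\lambda,v\lambda,uv\lambda^2)$ and $(0,0,\lambda)$ lie in $\E$, since the corresponding polynomials in \eqref{eq:tetrablock} are $(1-u\lambda z)(1-v\lambda w)$ and $1+\lambda zw$. Apply \eqref{eq:SP} to
\[
  \lambda\mapsto f(u\lambda,v\lambda,uv\lambda^2)
  \qquad\text{and}\qquad
  \lambda\mapsto f(0,0,\lambda).
\]
Their derivatives at $0$ are $|c_1|+|c_2|$ and $c_3$ respectively.
\end{proof}

\subsection{A contractive matrix polynomial}

The scalar inequalities in the next proof are contained in \cite[Theorem~2.2]{AWY}. We derive them from the definition.

\begin{prop}\label{prop:matrix}
The polynomial $F$ in \eqref{eq:F} satisfies $\|F(x)\|\leq1$ for all $x\in\overline\E$.
\end{prop}

\begin{proof}
By continuity we may assume that $x\in\E$. For each $w\in\D$, the affine function $z\mapsto(1-x_2w)-z(x_1-x_3w)$ has no zero in $\overline\D$, so $|x_1-x_3w|<|1-x_2w|$. Hence
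\[
  g(w)=\frac{x_1-x_3w}{1-x_2w}
\]
is a holomorphic self-map of $\D$, with $g(0)=x_1$ and $g'(0)=x_1x_2-x_3$. By \eqref{eq:SP},
\[
  |x_3-x_1x_2|\leq1-|x_1|^2.
\]
Since \eqref{eq:tetrablock} is symmetric in $x_1$ and $x_2$, we also have $|x_3-x_1x_2|\leq1-|x_2|^2$. Multiply the two inequalities and apply Lemma~\ref{lem:triangular} with $n=1$.
\end{proof}

\section{The Parrott homomorphism and failure of rational dilation}\label{sec:parrott}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All products $T_iT_j$ vanish. Thus $\bT$ is a commuting tuple, $\spec(\bT)=\{0\}\subseteq\E$, and
\begin{equation}\label{eq:calculus}
  f(\bT)=f(0)I+\sum_{j=1}^3\partial_jf(0)\,T_j
\end{equation}
for every polynomial $f$. The right-hand side is multiplicative in $f$ by the product rule, so \eqref{eq:calculus} holds for every $f\in\Rat(\overline\E)$.

\smallskip
\textbf{$\overline\E$ is a spectral set.}
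Let $f\in\Rat(\overline\E)$ with $|f|\leq1$ on $\overline\E$. Put $c_j=\partial_jf(0)$, $d=1-|f(0)|^2$ and $t=|c_1|$. By \eqref{eq:calculus},
\[
  f(\bT)=\begin{pmatrix}f(0)I&C\\0&f(0)I\end{pmatrix},
  \qquad
  C=\frac12\begin{pmatrix}c_1+c_3&0\\\sqrt3\,c_2&0\end{pmatrix}.
\]
Proposition~\ref{prop:scalar} gives $0\leq t\leq d$, $|c_2|\leq d-t$ and $|c_3|\leq d$. Therefore
\[
  \|C\|^2=\frac{|c_1+c_3|^2+3|c_2|^2}{4}
  \leq\frac{(d+t)^2+3(d-t)^2}{4}
  =d^2-t(d-t)\leq d^2.
\]
Lemma~\ref{lem:triangular} with $a=b=f(0)$ yields $\|f(\bT)\|\leq1$.

\smallskip
\textbf{$\overline\E$ is not a complete spectral set.}
In $\C^4$ we have $T_1e_3=T_3e_3=\frac12e_1$ and $T_2e_3=\frac{\sqrt3}{2}e_2$. Since $T_1T_2=0$,
\[
  F(\bT)\begin{pmatrix}e_3\\2e_3\end{pmatrix}
  =\begin{pmatrix}T_1&T_3\\0&T_2\end{pmatrix}\begin{pmatrix}e_3\\2e_3\end{pmatrix}
  =\begin{pmatrix}\frac32e_1\\[1mm]\sqrt3\,e_2\end{pmatrix}.
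\]
A vector of squared norm $5$ is thus sent to one of squared norm $21/4$, so $\|F(\bT)\|>1$. By Proposition~\ref{prop:matrix}, the inequality \eqref{eq:spectral} fails for $k=2$. Hence $\overline\E$ is not a complete spectral set for $\bT$, and $\bT$ has no rational dilation.
\end{proof}

\begin{rem}
The last row and column of each $T_j$ are zero. So $\bT=\mathbf S\oplus0$, where
\[
  S_1=S_3=\frac12\begin{pmatrix}0&0&1\\0&0&0\\0&0&0\end{pmatrix},\qquad
  S_2=\frac{\sqrt3}{2}\begin{pmatrix}0&0&0\\0&0&1\\0&0&0\end{pmatrix}.
\]
Since $f(\bT)=f(\mathbf S)\oplus f(0)$, the set $\overline\E$ is spectral for $\mathbf S$. The last computation of the proof involves only $e_1,e_2,e_3$, so $\|F(\mathbf S)\|>1$. Thus $\mathbf S$ is a $3\times3$ counterexample. This size is the least possible, because every spectral set of a commuting tuple of $2\times2$ matrices is a complete spectral set (Agler \cite{Agler90}; see also \cite{Paulsen}).
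\end{rem}

\begin{thebibliography}{99}

\bibitem{AWY}
A.~A. Abouhajar, M.~C. White, and N.~J. Young, \emph{A Schwarz lemma for a domain related to $\mu$-synthesis}, J. Geom. Anal. \textbf{17} (2007), 717--750.

\bibitem{ja}
J.~Agler, \emph{Rational dilation on an annulus}, Ann. of Math. \textbf{121} (1985), 537--563.

\bibitem{Agler90}
J.~Agler, \emph{Operator theory and the Carath\'eodory metric}, Invent. Math. \textbf{101} (1990), 483--500.

\bibitem{ahr}
J.~Agler, J.~Harland, and B.~J. Raphael, \emph{Classical function theory, operator dilation theory, and machine computation on multiply-connected domains}, Mem. Amer. Math. Soc. \textbf{191} (2008), no.~892.

\bibitem{ay}
J.~Agler and N.~J. Young, \emph{A commutant lifting theorem for a domain in $\mathbb C^2$ and spectral interpolation}, J. Funct. Anal. \textbf{161} (1999), 452--477.

\bibitem{ta}
T.~And\^{o}, \emph{On a pair of commutative contractions}, Acta Sci. Math. (Szeged) \textbf{24} (1963), 88--90.

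\bibitem{wa}
W.~Arveson, \emph{Subalgebras of $C^*$-algebras. II}, Acta Math. \textbf{128} (1972), 271--308.

\bibitem{bs}
J.~A. Ball and H.~Sau, \emph{Rational dilation of tetrablock contractions revisited}, J. Funct. Anal. \textbf{278} (2020), 108275.

\bibitem{tb}
T.~Bhattacharyya, \emph{The tetrablock as a spectral set}, Indiana Univ. Math. J. \textbf{63} (2014), 1601--1629.

\bibitem{dm}
M.~A. Dritschel and S.~McCullough, \emph{The failure of rational dilation on a triply connected domain}, J. Amer. Math. Soc. \textbf{18} (2005), 873--918.

\bibitem{GMPP}
A.~Gupta, S.~Mandal, A.~Pal, and B.~Paul, \emph{Operator theory on domains arising from $\mu$-synthesis: functional models and rational dilation}, arXiv:2612.00107 (2026).

\bibitem{MR}
S.~Mandal and S.~K. Ray, \emph{Failure of rational dilation on the tetrablock via Parrott homomorphisms}, arXiv:2609.37698 (2026).

\bibitem{Misra}
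G.~Misra, \emph{Completely contractive Hilbert modules and Parrott's example}, Acta Math. Hungar. \textbf{63} (1994), 291--303.

\bibitem{pal}
S.~Pal, \emph{The failure of rational dilation on the tetrablock}, J. Funct. Anal. \textbf{269} (2015), 1903--1924.

\bibitem{PT}
S.~Pal and N.~Tomar, \emph{On rational dilation on two domains associated with the $\mu$-synthesis}, arXiv:2612.14194 (2026).

\bibitem{sp}
S.~Parrott, \emph{Unitary dilations for commuting contractions}, Pacific J. Math. \textbf{34} (1970), 481--490.

\bibitem{Paulsen}
V.~I. Paulsen, \emph{Representations of function algebras, abstract operator spaces, and Banach space geometry}, J. Funct. Anal. \textbf{109} (1992), 113--129.

\bibitem{Pisier}
G.~Pisier, \emph{Introduction to operator space theory}, London Math. Soc. Lecture Note Ser., vol.~294, Cambridge University Press, 2003.

\bibitem{bn}
B.~Sz.-Nagy, \emph{Sur les contractions de l'espace de Hilbert}, Acta Sci. Math. (Szeged) \textbf{15} (1953), 87--92.

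\bibitem{vn}
J.~von Neumann, \emph{Eine Spektraltheorie f\"ur allgemeine Operatoren eines unit\"aren Raumes}, Math. Nachr. \textbf{4} (1951), 258--281.

\end{thebibliography}
\end{document}
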